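# The Atiyah–Patodi–Singer index theorem on spacetimes with timelike boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact slab of a globally hyperbolic spin manifold with timelike boundary. We impose APS conditions on its two Cauchy hypersurfaces and a continuously differentiable family of self-adjoint elliptic conditions, local or not, on its timelike boundary. We prove that the Dirac operator is then Fredholm. For APS and bag conditions on the timelike boundary we also give a geometric formula for its index. This extends the theorem of Bär and Strohmaier to Cauchy hypersurfaces with boundary. As in Damaschke's work on Galois coverings, unitarity of the wave evolution operator replaces ellipticity. Compactness of the off-diagonal entries of this operator is derived from quadratic resolvent estimates.

**Contents.** 1 Introduction · 2 Geometric setup & boundary conditions · 3 Variation of the hypersurface operators · 4 Well-posedness of the Cauchy problem · 5 Wave evolution operator · 6 Fredholmness · 7 The index formula · A Heat kernels on the half-cylinder

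## 1 Introduction

The subject of this paper is the index problem for the Lorentzian Dirac operator in the presence of a timelike boundary. Such boundaries occur for confined fermions and in conformal compactifications of asymptotically anti-de Sitter spacetimes. If the Cauchy hypersurfaces are closed, Bär and Strohmaier [BS1] showed that the Dirac operator is Fredholm under Atiyah–Patodi–Singer (APS) conditions, and that its index is given by the formula of [APS].

Their theorem has been extended to other conditions on the Cauchy hypersurfaces [BH], general Dirac-type operators [BS2], Callias operators [Br], Galois coverings [Da], infinite time intervals [SW] and group actions [IR]. None of these works allows a timelike boundary. With such a boundary, well-posedness of the Cauchy problem is known for MIT conditions [GM], APS conditions [DGM] and a class of non-local conditions [BG], and Hadamard states are studied in [CS]. To our knowledge, neither Fredholmness nor an index formula was known.

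There are two obstacles. First, [BS1] and [Da] use that the evolution is a Fourier integral operator. This description is lost at glancing rays, and non-local conditions even violate finite propagation speed along the boundary. Second, the domains of the hypersurface operators now depend on time. The abstract theorem of van den Dungen and Ronge [DR] requires a constant domain, and it takes Fredholmness as a hypothesis.

We work on
$$M=I\times\Sigma,\qquad I=[t_1,t_2],\qquad g=-N^2dt^2+g_t,$$
where $\Sigma$ is a compact spin $n$-manifold with boundary $Y$. By [AFS], every spatially compact globally hyperbolic spin manifold with timelike boundary is exhausted by such slabs. The boundary of $M$ consists of $\Sigma_1=\Sigma_{t_1}$, $\Sigma_2=\Sigma_{t_2}$ and the timelike face $Z=I\times Y$.

Let $D$ be the Dirac operator twisted by a Hermitian bundle $E$. On $Z$ we impose an *admissible* family $B=(B_t)$ of boundary conditions, that is, a $C^1$ family of self-adjoint, uniformly elliptic ones (Definition 2.2). We write $A_t$ for the Dirac operator of $\Sigma_t$ with the condition $B_t$, and $h_j=\dim\ker A_{t_j}$. The space $FE_B$ of finite energy spinors is defined in Section 4.

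**Theorem 1.1.** *Let $B$ be admissible.*

*(a) For every $t\in I$ the map $\mathsf{res}_t\oplus D:FE_B\to L^2(\Sigma_t)\oplus L^2(M)$ is an isomorphism.*

*(b) Under APS or anti-APS conditions on $\Sigma_1$ and $\Sigma_2$ the operator $D$ is Fredholm, and*
$$\operatorname{ind}D_{\rm APS}=-\operatorname{ind}D_{\rm aAPS}=\operatorname{sf}(A_t)_{t\in I}-h_2 .$$

Here $\operatorname{sf}$ is the spectral flow. Nothing is assumed about the way light rays meet $Z$. A version for Galois coverings is given in Corollary 6.1.

The second result computes the index for the two standard classes of conditions (Definition 2.3). To define the eta invariants $\eta_j$ of $A_{t_j}$ we make the usual assumption, at the two corners only:

**(P)** The metric and the twisting connection of $\Sigma_1$ and $\Sigma_2$ are products near $Y$. For a bag condition, its defining involution $T$ is parallel along $\partial\Sigma_1$ and $\partial\Sigma_2$.

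Let $C_t$ be the Dirac operator of $\partial\Sigma_t$ and $\sigma$ Clifford multiplication by the inward normal. Let $P_t$ be the orthogonal projection onto $B_t$, and put $\Theta_t=1-2P_t$.

**Theorem 1.2.** *Let $B$ be a generalized APS condition or a bag condition, and assume (P). Then*
$$\operatorname{ind}D_{\rm APS}=\int_M\hat A(\nabla)\wedge\operatorname{ch}(E)+\int_{\partial M}\mathrm{Tg}+\frac{\eta_Z}{2}-\frac{h_1+h_2+\eta_1-\eta_2}{2}.$$
*Here $\nabla$ is the Lorentzian Levi-Civita connection and $\mathrm{Tg}$ is the transgression form of Section 7. For a generalized APS condition,*
$$\eta_Z=\lim_{\varepsilon\to0}\frac1{2\pi}\int_{t_1}^{t_2}\operatorname{Tr}\big(\sigma\Theta_t\dot\Theta_te^{-\varepsilon C_t^2}\big)\,dt,$$
*and this limit exists. For a bag condition, with the projected connections,*
$$\eta_Z=\int_Z\hat A(TY)\wedge\big(\operatorname{ch}\ker(T-1)-\operatorname{ch}\ker(T+1)\big).$$

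For $Y=\emptyset$ this is the formula of [BS1].

The strategy is the one that Damaschke [Da] develops from the first proof in [BS1]. Well-posedness yields a unitary evolution operator $Q$, which is split into four entries by spectral projections. Once the off-diagonal entries lie in an operator ideal, unitarity supplies parametrices for the diagonal entries, and these control $D$.

The new step is the proof of this ideal property. We show that a change of the boundary condition acts as a sesquilinear form of exactly critical order. A quadratic estimate then makes $\arctan$ of the hypersurface operator differentiable in norm. This is enough to run the commutator argument of adiabatic theory [ASY]. Quadratic estimates were used by Bandara and Rosén [BR] for Riesz continuity under local conditions, and bounds on the time derivative of the resolvent go back to the parabolic theory of [KT].

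The spectral flow is computed by the heat kernel method of [Ge] and [APS]. For product collars and APS conditions, the outcome modulo integers is the variation formula of Dai and Freed [DF]. For local conditions with gauge equivalent ends, the spectral flow was found in [Pr] and [GL]. We give a direct derivation for both classes.

Section 2 fixes the setting and Section 3 contains the resolvent estimates. Theorem 1.1 is proved in Sections 4 to 6. Section 7 and the appendix prove Theorem 1.2.

## 2 Geometric setup & boundary conditions

### 2.1 The Dirac operator along the slices

Let $E$ carry a unitary connection. For even $n$ put $\mathcal S=S(M)\otimes E$. For odd $n$ let $E=E_+\oplus E_-$ be a parallel orthogonal splitting, and put
$$\mathcal S=(S^+(M)\otimes E_+)\oplus(S^-(M)\otimes E_-),\qquad \operatorname{ch}(E)=\operatorname{ch}(E_+)-\operatorname{ch}(E_-).$$
The case $E_-=0$ is the chiral operator of [BS1], and $E_+=E_-$ gives the full Dirac operator.

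We use the conventions
$$\mathbf c(X)^2=-g(X,X),\qquad \nu=-N^{-1}\partial_t,\qquad \beta=\mathbf c(\nu),\qquad D=-\beta\nabla_\nu+\sum_{j=1}^n\mathbf c(e_j)\nabla_{e_j}.$$
On $\Sigma_t$, Clifford multiplication is $\mathbf c_t(X)=i\beta\mathbf c(X)$, and inserting $\beta$ makes the spinor inner product positive definite. Inner products are linear in the first entry.

Let $\nabla'$ be the block diagonal part of $\nabla$ for $TM=\mathbb R\nu\oplus T\Sigma$. It induces a unitary connection on $\mathcal S$, and $A_t=\sum_j\mathbf c_t(e_j)\nabla'_{e_j}$. We identify all spaces $L^2(\Sigma_t,\mathcal S)$ with one Hilbert space $\mathcal H$, by $\nabla'$-parallel transport along $\partial_t$ and multiplication with the square root of the volume density.

**Lemma 2.1.** *With this identification,*
$$D=N^{-1}\beta L,\qquad L=\partial_t-iH_t,\qquad H_t=N^{1/2}A_tN^{1/2}.$$

*Proof.* On spinors $\nabla_X=\nabla'_X+\frac i2\mathbf c_t(\nabla_X\nu)$, and $\nabla_{\partial_t}\nu=-\operatorname{grad}_{g_t}N$. Hence
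$$N\beta D=\nabla'_{\partial_t}+\tfrac12\partial_t\log\sqrt{\det g_t}-i\big(NA_t+\tfrac12\mathbf c_t(\operatorname{grad}_{g_t}N)\big).$$
The second summand is absorbed by the density factor, and the bracket equals $H_t$. ∎

### 2.2 Conditions on the timelike boundary

The inward unit normal $\mathfrak n$ of $Z$ is tangent to the slices. Put $\sigma=\mathbf c_t(\mathfrak n)$. Let $\nabla^0$ be the block diagonal part of $\nabla$ for $TM|_Z=\mathbb R\nu\oplus\mathbb R\mathfrak n\oplus TY$. The boundary Dirac operator is
$$C_t=-\sigma\sum_{j<n}\mathbf c_t(e_j)\nabla^0_{e_j},$$
where the $e_j$ with $j<n$ are tangent to $Y$. It is self-adjoint and anticommutes with $\sigma$. On a product collar with inward coordinate $x$ we have $A_t=\sigma(\partial_x+C_t)$.

Using $\nabla^0$ and half-densities, we identify all spaces $L^2(\partial\Sigma_t,\mathcal S)$ with one space $L^2(Y)$. Then $\sigma$ does not depend on $t$. A dot denotes $\partial_t$, and $\|\cdot\|_1$ is a fixed $H^1$ norm with $\|\cdot\|\le\|\cdot\|_1$. Constants implied by $\lesssim$ are independent of time.

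**Definition 2.2.** A family of closed subspaces $B_t\subset L^2(Y)$ with $\sigma B_t=B_t^\perp$ is *admissible* if

1. the orthogonal projections $P_t$ onto $B_t$ are $C^1$ in operator norm;
2. $A_t$ is self-adjoint on $\operatorname{dom}A_t=\{u\in H^1:u|_Y\in B_t\}$, and $\|u\|_1\lesssim\|u\|+\|A_tu\|$ on this domain.

The condition imposed on $Z$ is
$$N^{1/2}u(t)|_Y\in B_t .$$
The factor $N^{1/2}$ is immaterial for local conditions, and also if $N|_Z$ depends on $t$ only. The operator $H_t$ is self-adjoint on $N^{-1/2}\operatorname{dom}A_t$. It has compact resolvent and satisfies
$$\|u\|_1\lesssim\|u\|+\|H_tu\|,\qquad u\in\operatorname{dom}H_t.\tag{2.1}$$

**Definition 2.3.** (a) $B$ is a *generalized APS condition* if, locally in $t$, there is an $a>0$ outside the spectra of the $C_t$ such that
$$B_t=\operatorname{ran}1_{(-\infty,-a)}(C_t)\oplus\ell_t .$$
Here $\ell_t$ is a smooth family of subspaces of $V_t=\operatorname{ran}1_{[-a,a]}(C_t)$ with an orthogonal splitting $V_t=\ell_t\oplus\sigma\ell_t$.

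(b) Let $T$ be a smooth self-adjoint involution of $E|_Z$, which for odd $n$ interchanges $E_+$ and $E_-$. Put $\chi=\sigma\beta\otimes T=-i\mathbf c(\mathfrak n)\otimes T$. The associated *bag condition* is $B_t=\ker(\chi-1)$.

If all $C_t$ are invertible, class (a) contains the APS condition of [DGM]. Class (b) contains the MIT and chiral bag conditions.

Families as in (a) are spectral sections in the sense of [MP], and they always exist. Indeed, $i\sigma$ has signature zero on $V_t$ by cobordism invariance. So the possible $\ell_t$ form a non-empty connected manifold, and local choices can be joined on overlaps.

**Lemma 2.4.** *Generalized APS conditions and bag conditions are admissible.*

*Proof.* The involution $\chi$ anticommutes with $\sigma$ and with the symbol of $C_t$. So both classes satisfy $\sigma B_t=B_t^\perp$ and are elliptic in the sense of [BB, Section 7]. By that reference $A_t$ is self-adjoint on the stated domain, and $\operatorname{dom}A_t^k\subset H^k$ for all $k$. The $P_t$ form a smooth family of pseudodifferential operators of order zero.

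It remains to check that the estimate is uniform. Let $\mathcal E:H^{1/2}(Y)\to H^1(\Sigma)$ be an extension operator. For $u\in\operatorname{dom}A_t$, the section $u'=u+\mathcal E(P_s-P_t)u|_Y$ lies in $\operatorname{dom}A_s$, and $\|u-u'\|_1\lesssim|t-s|\,\|u\|_1$. So the estimate at $s$ implies a uniform one near $s$. Now use compactness of $I$. ∎

The same proof applies to every smooth family of self-adjoint elliptic conditions defined by pseudodifferential projections.

## 3 Variation of the hypersurface operators

For $u\in H^1$ put $[u]=(\|u\|\,\|u\|_1)^{1/2}$. The trace inequality reads $\|u|_Y\|_{L^2(Y)}\lesssim[u]$. For a sesquilinear form $q$ on $H^1$, let $|q|_*$ be the best constant in $|q(u,v)|\le|q|_*[u][v]$.

**Lemma 3.1.** *There are forms $q_{t,s}$ and $\dot q_s$ on $H^1$ such that*
$$\langle H_tu,v\rangle-\langle u,H_sv\rangle=q_{t,s}(u,v)\qquad(u\in\operatorname{dom}H_t,\ v\in\operatorname{dom}H_s).$$
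*They satisfy $|q_{t,s}|_*\lesssim|t-s|$. In the norm $|\cdot|_*$, the quotient $q_{t,s}/(t-s)$ tends to $\dot q_s$ as $t\to s$, and $\dot q_s$ is continuous in $s$.*

*Proof.* In our identifications the boundary condition reads $b_tu|_Y\in B_t$, for a smooth family $b_t$ of bundle isomorphisms. Green's formula is
$$\langle H_su,v\rangle-\langle u,H_sv\rangle=-\langle\sigma b_su,b_sv\rangle_Y,\qquad u,v\in H^1.$$
Put $\Pi_t=(1-P_t)b_t$. For $u,v$ as in the statement we have $\Pi_tu|_Y=0$ and $b_sv|_Y\perp\sigma B_s$. So we may take
$$q_{t,s}(u,v)=\langle(H_t-H_s)u,v\rangle+\langle\sigma(\Pi_t-\Pi_s)u,b_sv\rangle_Y,$$
$$\dot q_s(u,v)=\langle\dot H_su,v\rangle+\langle\sigma\dot\Pi_su,b_sv\rangle_Y .\tag{3.1}$$
The boundary terms have the asserted properties by the trace inequality.

For the interior terms, let $W$ be a first order differential operator whose coefficients have $C^1$ norm at most one. Then $|\langle Wu,v\rangle|\lesssim\|u\|_1\|v\|$. Integration by parts gives also $|\langle Wu,v\rangle|\lesssim\|u\|\,\|v\|_1+[u][v]$. The smaller of $\|u\|_1\|v\|$ and $\|u\|\,\|v\|_1$ is at most $[u][v]$. Hence $|\langle Wu,v\rangle|\lesssim[u][v]$, and the claims follow because the coefficients of $H_t$ are smooth. ∎

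Since $[\cdot]$ is not a norm, we pass to
$$\|u\|_X=\inf\Big\{\sum_j[u_j]:\ u=\sum_ju_j\text{ is a finite sum in }H^1\Big\}.$$
Then $\|u\|_X\le[u]\le\|u\|_1$ and $|q(u,v)|\le|q|_*\|u\|_X\|v\|_X$.

For real $y$ with $|y|\ge1$ let $R_t=R_t(y)=(H_t-iy)^{-1}$. All integrals in $y$ are taken over $|y|\ge1$. Lemma 3.1 gives
$$\langle(R_t-R_s)u,v\rangle=-q_{t,s}(R_tu,R_s^*v)=q_{s,t}(R_su,R_t^*v).\tag{3.2}$$

**Lemma 3.2.** *For all $u\in\mathcal H$,*
$$\sup_{|y|\geq1}|y|\,\|R_su\|_X^2+\int\|R_su\|_X^2\,dy\lesssim\|u\|^2,$$
$$\sup_{|y|\geq1}|y|\,\|(R_t-R_s)u\|_X^2+\int\|(R_t-R_s)u\|_X^2\,dy\lesssim|t-s|\,\|u\|^2 .$$

*Proof.* By (2.1), $\|R_tu\|\le|y|^{-1}\|u\|$ and $\|R_tu\|_1\lesssim\|u\|$. So $\|R_tu\|_X\lesssim|y|^{-1/2}\|u\|$, and the same holds for $R_t^*=R_t(-y)$.

For $j\ge0$ put
$$u_j=1_{[2^j,2^{j+1})}(1+|H_s|)\,u,\qquad m_j(y)=\min\{2^j/|y|,\ |y|/2^j\}.$$
The spectral theorem and (2.1) give
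$$[R_su_j]\lesssim\frac{2^{j/2}}{2^j+|y|}\|u_j\|\le|y|^{-1/2}m_j^{1/2}\|u_j\|.$$
Let $w_j=(R_t-R_s)u_j$. The last expression in (3.2) shows that $\|w_j\|\lesssim|t-s|\,|y|^{-1}m_j^{1/2}\|u_j\|$. Also $\|w_j\|_1\lesssim\|u_j\|$. Therefore
$$[w_j]\lesssim|t-s|^{1/2}|y|^{-1/2}m_j^{1/4}\|u_j\|.$$

The series $\sum R_su_j$ and $\sum w_j$ converge in $H^1$, so the triangle inequality for $\|\cdot\|_X$ applies to them. Since $\sum_jm_j^{1/4}\lesssim1$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_jm_j^{1/4}\|u_j\|\Big)^2\lesssim\sum_jm_j^{1/4}\|u_j\|^2.$$
Both claims now follow from $m_j\le1$ and $\int m_j^{1/4}|y|^{-1}dy\lesssim1$. ∎

**Proposition 3.3.** *The operators $R_t$ and $F_t=\frac2\pi\arctan H_t$ are $C^1$ in operator norm, and*
$$\langle\dot R_tu,v\rangle=-\dot q_t(R_tu,R_t^*v),\qquad\|\dot R_t\|\lesssim|y|^{-1}.\tag{3.3}$$

*Proof.* Divide (3.2) by $t-s$. Lemma 3.1 and the pointwise bounds of Lemma 3.2 show that the quotient converges in norm to (3.3), and that the limit is norm continuous.

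By the spectral theorem,
$$F_t=\frac1\pi\operatorname*{s-lim}_{\Lambda\to\infty}\int_{1\le|y|\le\Lambda}R_t\,dy.\tag{3.4}$$
Hence $\langle(F_t-F_s)u,v\rangle=-\frac1\pi\int q_{t,s}(R_tu,R_s^*v)\,dy$. Define $\dot F_s$ by
$$\langle\dot F_su,v\rangle=-\frac1\pi\int\dot q_s(R_su,R_s^*v)\,dy.$$
By the integral bounds of Lemma 3.2 and the Cauchy–Schwarz inequality, $\dot F_s$ is bounded and
$$\Big\|\frac{F_t-F_s}{t-s}-\dot F_s\Big\|\lesssim\Big|\frac{q_{t,s}}{t-s}-\dot q_s\Big|_*+|t-s|^{1/2},\qquad\|\dot F_t-\dot F_s\|\lesssim|\dot q_t-\dot q_s|_*+|t-s|^{1/2}.$$
Both right-hand sides tend to zero as $t\to s$. ∎

## 4 Well-posedness of the Cauchy problem

Let $\mathscr D$ be the space of all $\varphi\in H^1(M,\mathcal S)$ with $\varphi(t)\in\operatorname{dom}H_t$ for almost every $t$. For $u,f\in L^2(I,\mathcal H)$ we say that $Lu=f$ *weakly* if
$$\int_I\langle u,L\varphi\rangle\,dt=-\int_I\langle f,\varphi\rangle\,dt$$
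for all $\varphi\in\mathscr D$ that vanish at $t_1$ and $t_2$. This encodes both the equation and the condition on $Z$.

**Definition 4.1.** The space $FE_B$ of *finite energy spinors* consists of all $u\in C^0(I,\mathcal H)$ with $Lu\in L^2(I,\mathcal H)$ in the weak sense. It is a Banach space with norm $\max_t\|u(t)\|+\|Lu\|_{L^2}$.

For $u,v\in\mathscr D$, symmetry of $H_t$ gives
$$\langle u(t),v(t)\rangle-\langle u(s),v(s)\rangle=\int_s^t\big(\langle Lu,v\rangle+\langle u,Lv\rangle\big)\,dr.\tag{4.1}$$
This implies the energy estimate
$$\max_t\|u(t)\|\le\|u(s)\|+\|Lu\|_{L^1}.\tag{4.2}$$

**Lemma 4.2.** *If $Lu=f$ weakly, then $u\in FE_B$, and $u$ is a limit in $FE_B$ of elements of $\mathscr D$. In particular, (4.1) and (4.2) hold on $FE_B$.*

*Proof.* We use Friedrichs' method with the mollifier $J_y=-iyR_t(y)$. It satisfies $\|J_y\|\le1$ and tends strongly to $1$ as $y\to\infty$.

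By (3.3), $\|\dot J_y\|\lesssim1$. If $w\in\operatorname{dom}H_t$, then $\|R_tw\|_1\lesssim y^{-1}\|w\|_1$, and (3.3) gives $\|\dot J_yw\|\lesssim y^{-1/2}\|w\|_1$. So $\dot J_y\to0$ strongly for every $t$.

Test the equation with $\varphi=J_y^*\psi$, where $\psi\in C_c^\infty((t_1,t_2),\mathcal H)$. This shows that $J_yu\in\mathscr D$ and
$$L(J_yu)=J_yf+\dot J_yu .$$
By dominated convergence, $J_yu\to u$ and $L(J_yu)\to f$ in $L^2$. Averaging (4.2) over $s$ shows that $J_yu$ also converges uniformly in $t$. ∎

*Proof of Theorem 1.1(a).* By Lemma 2.1 we may replace $D$ by $L$. Take $t=t_1$ first. By (4.2) the map $\mathsf{res}_{t_1}\oplus L$ is bounded below, so it is injective with closed range.

Let $(w,v)$ be orthogonal to the range. Then $Lv=0$ weakly, so $v\in FE_B$. By (4.1),
$$\langle\varphi(t_1),w-v(t_1)\rangle+\langle\varphi(t_2),v(t_2)\rangle=0\qquad\text{for all }\varphi\in\mathscr D.$$
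The end values of the sections $J_y\psi$, with $\psi\in C^\infty(I,\mathcal H)$, are dense in $\mathcal H\oplus\mathcal H$. Thus $v(t_2)=0$ and $w=v(t_1)$. Now (4.2) gives $v=0$ and $w=0$.

The case $t=t_2$ is symmetric. For other $t$, solve on $[t_1,t]$ and on $[t,t_2]$, and join the solutions by means of (4.1). ∎

## 5 Wave evolution operator

**Definition 5.1.** The *wave evolution operator* $Q(t,s)$ maps $u(s)$ to $u(t)$, where $u\in FE_B$ and $Lu=0$.

By Section 4 it is unitary and strongly continuous, and $Q(t,r)Q(r,s)=Q(t,s)$. From (4.1) we get Duhamel's formula
$$u(t)=Q(t,s)u(s)+\int_s^tQ(t,r)Lu(r)\,dr.\tag{5.1}$$

**Lemma 5.2.** *Let $K_t$ be a norm-$C^1$ family of bounded operators. Suppose that the form $\langle K_tu,H_tv\rangle-\langle K_tH_tu,v\rangle$ on $\operatorname{dom}H_t$ is represented by a norm continuous family of bounded operators $[H_t,K_t]$. Then*
$$Q(s,t)K_tQ(t,s)-K_s=\int_s^tQ(s,r)\big(\dot K_r-i[H_r,K_r]\big)Q(r,s)\,dr$$
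*as a weak integral.*

*Proof.* For $u,v\in\mathscr D$,
$$\frac d{dt}\langle Ku,v\rangle=\langle(\dot K-i[H,K])u,v\rangle+\langle KLu,v\rangle+\langle Ku,Lv\rangle .$$
The integrated identity extends to $FE_B$ by Lemma 4.2. Apply it to solutions of $Lu=Lv=0$. ∎

The next statement replaces the symbol computation for Fourier integral operators in [BS1] and [Da].

**Proposition 5.3.** *The family $\hat F_t=Q(t_1,t)F_tQ(t,t_1)$ is norm continuous, and $\hat F_t-F_{t_1}$ is compact.*

*Proof.* Lemma 5.2 with $K=F$ shows that $\hat F$ is Lipschitz.

Write $\equiv$ for equality modulo norm continuous families of compact operators. We have $F^2\equiv1$. Differentiating in norm gives $F\dot F\equiv-\dot FF$, and so
$$\tfrac12[\dot FF,F]=\tfrac12(\dot FF^2-F\dot FF)\equiv\dot F .$$
Fix $\delta>0$. By Proposition 3.3 there is a norm-$C^1$ family $G_t$ with $\|G_t-\dot F_tF_t\|\le\delta$. Put
$$W_t=\frac1{2\pi}\int R_tG_tR_t\,dy .$$
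The integrand and its time derivative are compact, and by (3.3) their norms are $\lesssim y^{-2}$. So $W$ is a norm-$C^1$ family of compact operators. From $[H,RGR]=GR-RG$ and (3.4) we get $[H,W]=\frac12[G,F]$.

Now apply Lemma 5.2 to $K=F-iW$. We have
$$\dot K-i[H,K]=\dot F-\tfrac12[G,F]-i\dot W\equiv\tfrac12[\dot FF-G,F],$$
and the last operator has norm at most $\delta$. A norm continuous compact family stays norm continuous after conjugation with $Q$, so its integral is compact. Therefore $\hat F_t-F_{t_1}$ lies within distance $\delta|t-t_1|$ of the compact operators. Let $\delta\to0$. ∎

We use the splittings
$$\mathcal H^1_-=\operatorname{ran}1_{(-\infty,0)}(H_{t_1}),\qquad\mathcal H^2_-=\operatorname{ran}1_{(-\infty,0]}(H_{t_2}),\qquad\mathcal H^j_+=(\mathcal H^j_-)^\perp .$$
If $N=1$ on $\Sigma_j$, these are the usual spectral subspaces of $A_{t_j}$. As a map $\mathcal H^1_+\oplus\mathcal H^1_-\to\mathcal H^2_+\oplus\mathcal H^2_-$, write
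$$Q=Q(t_2,t_1)=\begin{pmatrix}Q_{++}&Q_{+-}\\Q_{-+}&Q_{--}\end{pmatrix}.$$

We recall the spectral flow from [BLP]. Choose a partition $s_0<\dots<s_m$ of $I$ and numbers $c_k>0$ outside the spectra of the $H_t$ for $t\in[s_{k-1},s_k]$. Then
$$\operatorname{sf}(H_t)=\sum_k\big(\operatorname{rk}1_{[0,c_k)}(H_{s_k})-\operatorname{rk}1_{[0,c_k)}(H_{s_{k-1}})\big).\tag{5.2}$$
It is additive under concatenation and invariant under norm resolvent continuous homotopies with fixed ends.

**Proposition 5.4.** *The entries $Q_{+-}$ and $Q_{-+}$ are compact. The entries $Q_{++}$ and $Q_{--}$ are Fredholm, and*
$$\operatorname{ind}Q_{--}=-\operatorname{ind}Q_{++}=\operatorname{sf}(A_t)-h_2.$$

*Proof.* The projection onto $\mathcal H^j_+$ differs from $\frac12(1+F_{t_j})$ by a compact operator. So the first claim follows from Proposition 5.3. Unitarity gives
$$Q_{--}^*Q_{--}=1-Q_{+-}^*Q_{+-},\qquad Q_{--}Q_{--}^*=1-Q_{-+}Q_{-+}^*.$$
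Hence $Q_{--}^*$ is a parametrix of $Q_{--}$, and likewise for $Q_{++}$. The two indices add up to $\operatorname{ind}Q=0$.

For orthogonal projections $p,p'$ with compact difference, let $\operatorname{ind}(p,p')$ be the index of $p':\operatorname{ran}p\to\operatorname{ran}p'$. It is additive, and it vanishes if $\|p-p'\|<1$. Put
$$p_t^c=Q(t_1,t)\,1_{(-\infty,c)}(H_t)\,Q(t,t_1).$$
These are spectral projections of $\hat F_t$. By Proposition 5.3 they have compact differences, and $p_t^{c_k}$ is norm continuous on $[s_{k-1},s_k]$. So $\operatorname{ind}(p^0_{s_{k-1}},p^0_{s_k})$ is the $k$-th summand of (5.2). Summing over $k$, and enlarging the target by $\ker H_{t_2}$, gives $\operatorname{ind}Q_{--}=\operatorname{sf}(H_t)-h_2$.

Finally deform $N$ linearly to $1$. This homotopy is norm resolvent continuous, because the proof of (3.2) applies to any parameter. At $t_1$ and $t_2$ the dimension of the kernel stays constant, so no spectral flow arises there. Thus $\operatorname{sf}(H_t)=\operatorname{sf}(A_t)$. ∎

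## 6 Fredholmness

The operators $D_{\rm APS}$ and $D_{\rm aAPS}$ are the restrictions of $D:FE_B\to L^2(M)$ to
$$\{u:\ u(t_1)\in\mathcal H^1_-,\ u(t_2)\in\mathcal H^2_+\}\qquad\text{and}\qquad\{u:\ u(t_1)\in\mathcal H^1_+,\ u(t_2)\in\mathcal H^2_-\}.$$

*Proof of Theorem 1.1(b).* Let $Uf$ be the $\mathcal H^2_-$-component of $\int_IQ(t_2,r)f(r)\,dr$. The map $U:L^2(I,\mathcal H)\to\mathcal H^2_-$ has the bounded right inverse $v\mapsto Q(\cdot,t_2)v/(t_2-t_1)$. So $L^2(I,\mathcal H)\cong\mathcal H^2_-\oplus\ker U$, with $U$ as the first projection.

By Theorem 1.1(a) and (5.1), the map $u\mapsto(u(t_1),Lu)$ identifies the domain of $D_{\rm APS}$ with
$$\{(w,f)\in\mathcal H^1_-\oplus L^2(I,\mathcal H):\ Uf=-Q_{--}w\}\cong\mathcal H^1_-\oplus\ker U .$$
Under these isomorphisms $L$ becomes $(-Q_{--})\oplus1$. In the same way $D_{\rm aAPS}$ is equivalent to $(-Q_{++})\oplus1$. The claim follows from Proposition 5.4. ∎

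**Corollary 6.1.** *Replace $\Sigma$ by a Galois covering with group $\Gamma$, lift all data, and let $B$ be admissible and $\Gamma$-invariant. Then $D_{\rm APS}$ and $D_{\rm aAPS}$ are $\Gamma$-Fredholm, and*
$$\operatorname{ind}_\Gamma D_{\rm APS}=\operatorname{ind}_\Gamma Q_{--}=-\operatorname{ind}_\Gamma D_{\rm aAPS}.$$

*Proof.* Sections 3 and 4 use only uniform bounds, which persist on the covering. The resolvents factor through the inclusion $H^1\to L^2$. This inclusion is $\Gamma$-compact, as one sees by extending sections to the double. All operators in the proof of Proposition 5.3 can be chosen to commute with $\Gamma$.

Only the integral of a $Q$-conjugated $\Gamma$-compact family needs a different argument. Approximate the family uniformly by step functions with $\Gamma$-Hilbert–Schmidt values. The $\Gamma$-Hilbert–Schmidt norm is unitarily invariant, so the corresponding integrals are $\Gamma$-Hilbert–Schmidt, and their norm limit is $\Gamma$-compact.

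Thus $Q_{+-}$ and $Q_{-+}$ are $\Gamma$-compact. The parametrices for $Q_{\pm\pm}$ and the reduction of $D$ to these entries are unchanged. ∎

**Example 6.2.** Let $I=\Sigma=[0,1]$, $N=1$ and $A_t=-i\,d/dz$. Impose $u(t,1)=e^{i\theta(t)}u(t,0)$, where $\theta(0)=0$ and $\theta(1)=2\pi w$ with $w\in\mathbb Z$. Following the characteristics shows that $Q$ is multiplication by $e^{i\theta(z)}$. So $Q_{--}$ is a Toeplitz operator from the Fourier modes $k<0$ to the modes $k\le0$. For smooth $\theta$ its index is $w-1$. This agrees with Theorem 1.2, since $\operatorname{Tr}(\sigma\Theta\dot\Theta)=2\dot\theta$ and $h_1=h_2=1$.

Now let $e^{i\theta}$ equal $-1$ on $[\frac13,\frac23]$ and $1$ elsewhere. Solving successively on the three intervals gives the same formula for $Q$. The Toeplitz operator with this real symbol has spectrum $[-1,1]$ by the Hartman–Wintner theorem, so $Q_{--}$ is not Fredholm. Hence Theorem 1.1 fails for boundary conditions with jumps, even if each $B_t$ is elliptic.

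## 7 The index formula

### 7.1 The local terms

Each face of $M$ carries a reference connection on $TM$, namely $\nabla'$ on $\Sigma_j$ and $\nabla^0$ on $Z$. On $E$ the reference connection is $\nabla^E$, except that for a bag condition we take $\frac12(\nabla^E+T\nabla^ET)$ on $Z$. By (P) these connections agree at the corners.

Let $\mathrm{Tg}$ be the Chern–Weil transgression form of $\hat A\wedge\operatorname{ch}$ along the segment from $(\nabla,\nabla^E)$ to the reference connections. If connections $(\tilde\nabla,\tilde\nabla^E)$ on $M$ restrict to the reference ones on every face, Stokes' theorem gives
$$\int_M\hat A(\tilde\nabla)\wedge\operatorname{ch}(\tilde\nabla^E)=\int_M\hat A(\nabla)\wedge\operatorname{ch}(E)+\int_{\partial M}\mathrm{Tg}.\tag{7.1}$$

We need the local index theorem for odd-dimensional families, over a one-dimensional base.

**Theorem 7.1** ([BF, Section 2]). *Let $A_t$ be the twisted Dirac operators of a smooth family of metrics on a closed odd-dimensional spin manifold $\Sigma'$, identified as in Section 2.1. As $\varepsilon\to0$, uniformly on $I\times\Sigma'$:*

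*(i) $\operatorname{tr}(A_te^{-\varepsilon A_t^2})(p,p)=O(\sqrt\varepsilon)$;*

*(ii) the density*
$$\sqrt{\varepsilon/\pi}\int_0^1\operatorname{tr}\big(e^{-r\varepsilon A_t^2}\dot A_te^{-(1-r)\varepsilon A_t^2}\big)(p,p)\,dr\ |dt|$$
*converges to the top degree part of $\hat A(\nabla')\wedge\operatorname{ch}(\nabla^E)$.*

The sign in (ii) ties the orientation of $I\times\Sigma'$ to the choice of spinor module. We orient $M$ by this rule for $S^+(M)$ if $n$ is odd. If $n$ is even, we orient $Z$ by this rule for the restriction of $C_t$ to $\ker(\beta-1)$, which is a twisted Dirac operator of $Y$.

### 7.2 Proof of Theorem 1.2

By Theorem 1.1 it remains to compute $\operatorname{sf}(A_t)$.

*Step 1: reduction to product collars.* By isotopy extension there is a smooth family of diffeomorphisms of $\Sigma$, equal to the identity on $Y$, after which $g_t=dx^2+h_{t,x}$ on a fixed collar. This does not change the spectra. Identify $E$ along the $x$-lines by parallel transport.

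Near $Y$, deform the metric linearly to $dx^2+h_{t,0}$, and deform the connection of $E$ to the pull-back of its reference connection on $Z$. By (P), the operators at $t_1$ and $t_2$ do not change. The principal symbol at the boundary does not change either, so Lemma 2.4 applies along the deformation. By (3.2) the deformation is norm resolvent continuous, and the spectral flow is preserved.

From now on we use the deformed family and the identifications belonging to it. On the collar,
$$A_t=\sigma(\partial_x+C_t),\qquad\dot A_t=\sigma\dot C_t.$$
For a generalized APS condition, $C_t$ and $P_t$ are the original ones. For a bag condition, $T$ is now parallel, so $\chi$ anticommutes with $C_t$ and $\dot P_t=0$. The connections of the deformed family restrict to the reference connections on all faces.

*Step 2: a heat formula.* Enumerate the eigenvalues $\lambda_k(t)$ of $A_t$ continuously and in increasing order. By (3.3) and first order perturbation theory they are Lipschitz. For almost every $t$ there is an orthonormal eigenbasis $u_k$ with
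$$\dot\lambda_k=\dot q_t(u_k,u_k)=\langle\dot Au_k,u_k\rangle-\langle\sigma\dot Pu_k,u_k\rangle_Y .$$
Here we used (3.1) with $N=1$ and $b_t=1$. By (2.1), $|\dot\lambda_k|\lesssim1+|\lambda_k|$, and the eigenvalue counting function grows at most polynomially, uniformly in $t$.

Put $\theta_\varepsilon(\lambda)=\frac12\operatorname{sgn}(\lambda)\operatorname{erfc}(\sqrt\varepsilon|\lambda|)$ with $\operatorname{sgn}0=1$, and $\xi_\varepsilon(t)=\operatorname{Tr}\theta_\varepsilon(A_t)$. The function $1_{[0,\infty)}-\theta_\varepsilon$ is smooth, with derivative $\sqrt{\varepsilon/\pi}\,e^{-\varepsilon\lambda^2}$. Applying it to $\lambda_k(t)$ and summing over $k$ gives
$$\operatorname{sf}(A_t)=\xi_\varepsilon(t_2)-\xi_\varepsilon(t_1)+\sqrt{\frac\varepsilon\pi}\int_I\Big(\operatorname{Tr}\big(\dot Ae^{-\varepsilon A^2}\big)-\operatorname{Tr}\big(\sigma\dot PK_\varepsilon(0,0)\big)\Big)dt .\tag{7.2}$$
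Here $K_\varepsilon(x,x')$ is the heat kernel on the collar, viewed as an operator on $L^2(Y)$.

*Step 3: localization.* Let $\psi=\psi(x)$ be supported in the collar and equal to $1$ near $Y$, and let $\phi=1-\psi$. Multiplication by functions that are constant on $Y$ preserves $\operatorname{dom}A_t$. So $e^{isA_t}$ has finite propagation speed in the distance from $Y$, also for non-local conditions.

Now $e^{-\varepsilon\lambda^2}$ differs by $O(\varepsilon^\infty)$, in the Schwartz topology, from a function whose Fourier transform is supported in a fixed small interval. By elliptic regularity, we may therefore compute up to $O(\varepsilon^\infty)$ as follows: on the closed double for the terms containing $\phi$, and on the half-cylinder $[0,\infty)\times Y$ for the terms containing $\psi$ and for $K_\varepsilon(0,0)$.

*Step 4: the interior term.* For even $n$ it vanishes, because $\beta$ anticommutes with $\dot A$ and commutes with $A^2$. In this case (7.1) vanishes for degree reasons.

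Let $n$ be odd. On the double,
$$\operatorname{Tr}\big(\phi e^{-r\varepsilon A^2}\dot Ae^{-(1-r)\varepsilon A^2}\big)-\operatorname{Tr}\big(\phi\dot Ae^{-\varepsilon A^2}\big)=\operatorname{Tr}\big([\phi,e^{-r\varepsilon A^2}]\dot Ae^{-(1-r)\varepsilon A^2}\big).$$
By Duhamel's formula the right-hand side contains the factor $[A^2,\phi]$, which is supported in the collar. Up to $O(\varepsilon^\infty)$ it can thus be computed on $\mathbb R\times Y$. There it is zero, since $\dot A$ anticommutes with $\sigma$ and all other factors commute with $\sigma$. By Theorem 7.1(ii),
$$\sqrt{\varepsilon/\pi}\int_I\operatorname{Tr}\big(\phi\dot Ae^{-\varepsilon A^2}\big)dt$$
converges to (7.1). The cut-off disappears from the limit because the top degree form vanishes on the product collar.

*Step 5: the terms at $\Sigma_1$ and $\Sigma_2$.* We have
$$\xi_\varepsilon(t_j)=\frac{h_j}2+\frac1{2\sqrt\pi}\int_\varepsilon^\infty\tau^{-1/2}\operatorname{Tr}\big(A_{t_j}e^{-\tau A_{t_j}^2}\big)\,d\tau .$$
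The trace is bounded as $\tau\to0$. For its interior part this follows from Theorem 7.1(i) if $n$ is odd, and from the grading $\beta$ if $n$ is even. For its collar part it is Lemma A.1(c). So the eta function is regular at zero, and $\xi_\varepsilon(t_j)\to\frac12(h_j+\eta_j)$.

*Step 6: the term at $Z$.* The remaining part of (7.2) is $\int_I\omega_\varepsilon\,dt$, with $\omega_\varepsilon$ as in the appendix.

For a generalized APS condition, all other terms in (7.2) converge. By Lemma A.1(a), the limit defining $\eta_Z$ therefore exists, and $\int_I\omega_\varepsilon\,dt\to\eta_Z/2$.

For a bag condition we use Lemma A.1(b). If $n$ is odd, the limit is zero, and $\eta_Z=0$ for degree reasons. If $n$ is even, Theorem 7.1(ii) on $Y$, applied to the two eigenbundles of $T$, gives the limit $\eta_Z/2$.

Altogether,
$$\operatorname{sf}(A_t)=\int_M\hat A(\nabla)\wedge\operatorname{ch}(E)+\int_{\partial M}\mathrm{Tg}+\frac{\eta_Z}2+\frac{h_2+\eta_2-h_1-\eta_1}2 .$$
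Subtracting $h_2$ proves Theorem 1.2. ∎

## A Heat kernels on the half-cylinder

Let $A=\sigma(\partial_x+C)$ on $[0,\infty)\times Y$, with the boundary condition of Step 1, and let $K_\varepsilon$ be the kernel of $e^{-\varepsilon A^2}$. With $\psi$ as in Step 3, put
$$\omega_\varepsilon=\sqrt{\frac\varepsilon\pi}\Big(\int_0^\infty\psi(x)\operatorname{Tr}\big(\sigma\dot CK_\varepsilon(x,x)\big)\,dx-\operatorname{Tr}\big(\sigma\dot PK_\varepsilon(0,0)\big)\Big).$$

**Lemma A.1.** *The following hold as $\varepsilon\to0$, uniformly in $t$.*

*(a) For a generalized APS condition, $\omega_\varepsilon=\frac1{4\pi}\operatorname{Tr}(\sigma\Theta\dot\Theta e^{-\varepsilon C^2})+O(\sqrt\varepsilon)$.*

*(b) For a bag condition, $\omega_\varepsilon=0$ if $n$ is odd. If $n$ is even,*
$$\omega_\varepsilon=\tfrac12\sqrt{\varepsilon/\pi}\,\operatorname{Tr}_{\ker(\beta-1)}\big(T\dot Ce^{-\varepsilon C^2}\big)+O(\varepsilon^\infty).$$

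*(c) In both cases $\operatorname{Tr}(\psi Ae^{-\varepsilon A^2})=O(1)$.*

*Proof.* We use repeatedly that an operator anticommuting with $\sigma$ has trace zero. The operator $A^2=-\partial_x^2+C^2$ carries the conditions
$$(1-P)u(0)=0,\qquad P(u'+Cu)(0)=0.\tag{A.1}$$
Let $k(x)=(4\pi\varepsilon)^{-1/2}e^{-x^2/4\varepsilon}$. The heat kernels of $-\partial_x^2$ under the Dirichlet condition and under the Robin condition $u'(0)=\mu u(0)$ are
$$k_D=k(x-x')-k(x+x'),\qquad k_\mu=k(x-x')+k(x+x')-2\mu\int_0^\infty e^{-\mu r}k(x+x'+r)\,dr.$$
For $\mu>0$, integration gives
$$e^{-\varepsilon\mu^2}k_\mu(0,0)=\frac{e^{-\varepsilon\mu^2}}{\sqrt{\pi\varepsilon}}-\mu\operatorname{erfc}(\mu\sqrt\varepsilon),\qquad e^{-\varepsilon\mu^2}\!\int_0^\infty(k_\mu-k_D)(x,x)\,dx=\tfrac12\operatorname{erfc}(\mu\sqrt\varepsilon).\tag{A.2}$$
Also $|(k_\mu-k_D)(x,x)|\le2k(2x)$. So dropping $\psi$ from such integrals costs only $O(\varepsilon^\infty)$ in total.

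*Generalized APS conditions.* The operator $A$ splits according to $L^2(Y)=V^\perp\oplus V$.

The space $V^\perp$ has an orthonormal basis of pairs $e,\sigma e$ with $Ce=-\mu e$ and $\mu>a$. By (A.1), the heat kernel is $e^{-\varepsilon\mu^2}k_\mu$ on $e$ and $e^{-\varepsilon\mu^2}k_D$ on $\sigma e$.

The commutator $[\Theta,C]$ maps into $V$ and vanishes on $V^\perp$. So its time derivative has no matrix entries between vectors of $V^\perp$. The entry between $e$ and $\sigma e$ gives
$$\langle\dot Ce,\sigma e\rangle=\mu\langle\dot\Theta e,\sigma e\rangle .$$
Put $\vartheta=\langle\sigma\dot\Theta e,e\rangle$. Then $\sigma\dot C$ has the diagonal entries $\mu\vartheta$ at $e$ and $-\mu\vartheta$ at $\sigma e$, and $-\sigma\dot P$ has the diagonal entry $\vartheta/2$ at $e$. When (A.2) is inserted, the two error functions cancel. The pair therefore contributes $\frac\vartheta{2\pi}e^{-\varepsilon\mu^2}$ to $\omega_\varepsilon$. This is also its contribution to $\frac1{4\pi}\operatorname{Tr}(\sigma\Theta\dot\Theta e^{-\varepsilon C^2})$. It contributes nothing in (c), because $A$ interchanges the two lines and the heat kernel preserves them.

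On the finite-dimensional space $V$, (A.1) is the Dirichlet condition on $\ker P$ and the Robin condition with matrix $-PCP$ on $\operatorname{ran}P$. By Duhamel's formula and Gaussian bounds, the potential $C^2$ changes the heat kernel by $O(\sqrt\varepsilon)$ and its $x$-derivative by $O(1)$. Hence, on $V$,
$$K_\varepsilon(x,x')=k(x-x')-\Theta k(x+x')+\rho,\qquad\rho=O(1),\qquad\partial_x\rho=O\big(1+k(x+x')\big).$$
Since $\operatorname{Tr}_V(\sigma\dot C)=0$, the integral in $\omega_\varepsilon$ contributes $O(\sqrt\varepsilon)$. Since $K_\varepsilon(0,0)=P/\sqrt{\pi\varepsilon}+O(1)$, the boundary term contributes
$$-\tfrac1\pi\operatorname{Tr}_V(\sigma\dot PP)+O(\sqrt\varepsilon)=\tfrac1{4\pi}\operatorname{Tr}_V(\sigma\Theta\dot\Theta)+O(\sqrt\varepsilon).$$
This proves (a). Claim (c) follows from $k'(0)=0$ and $\operatorname{Tr}_V(\sigma\Theta)=\operatorname{Tr}_V(\sigma C)=0$, since all remaining terms have bounded integrals.

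*Bag conditions.* Here $PCP=0$ and $C^2$ commutes with $\chi$. So
$$K_\varepsilon(x,x')=e^{-\varepsilon C^2}\big(k(x-x')+\chi k(x+x')\big).$$
We have $\dot P=0$, $\sigma\dot C\chi=\beta T\dot C$ and $\int_0^\infty k(2x)\,dx=\frac14$. Thus
$$\omega_\varepsilon=\big(\tfrac14+O(\varepsilon^\infty)\big)\sqrt{\varepsilon/\pi}\,\operatorname{Tr}\big(\beta T\dot Ce^{-\varepsilon C^2}\big).$$
For odd $n$ this trace vanishes, because $\beta T$ interchanges the two summands of $\mathcal S$ and $C$ preserves them. For even $n$, conjugation with $\sigma$ shows that the two eigenspaces of $\beta$ contribute equally. This proves (b).

In the same way,
$$\operatorname{Tr}(\psi Ae^{-\varepsilon A^2})=\big(\tfrac14+O(\varepsilon^\infty)\big)\operatorname{Tr}\big(\beta TCe^{-\varepsilon C^2}\big).$$
This vanishes for odd $n$, and it is $O(\sqrt\varepsilon)$ for even $n$ by Theorem 7.1(i). ∎
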